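# Floquet realization of one-dimensional anyons at arbitrary filling by lattice shaking alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing schemes for creating one-dimensional anyons in a uniformly driven optical lattice reproduce the anyon-Hubbard model only for processes involving at most two atoms. We prove that shaking a tilted Bose-Hubbard chain suffices to realize the model at any filling and statistical angle, for an arbitrary maximum site occupation $K$. The force is homogeneous and independent of the system size. The error in local observables can be made smaller than any prescribed power of the ratio of tunneling to driving frequency, uniformly in the thermodynamic limit. The same holds for every nearest-neighbor tunneling amplitude that depends on the two site occupations. We also show that the construction must be of high order: a uniform drive needs processes of order at least $2K-1$, and it must virtually populate occupations above $K$.

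---

Particles confined to two dimensions can acquire an arbitrary phase $\theta$ under exchange [1], and related forms of fractional statistics exist in one dimension (1D) [2]. The standard lattice model of 1D anyons, the anyon-Hubbard model, is equivalent to bosons with an occupation-dependent tunneling phase [3]. The first proposals for its realization use Raman transitions between internal atomic states [3,4]. Sträter, Srivastava, and Eckardt [5] showed that shaking a tilted lattice is enough, provided processes involving three or more atoms can be neglected. A related scheme based on three-tone lattice-depth modulation [6] has since been implemented with two atoms [7]. For three atoms it departs from the model, since it misses the phase of the process $21\leftrightarrow12$ [8]. Two recent proposals address larger particle numbers with other resources. One uses individually modulated transmons with at most two particles per site [9]. The other uses a Raman-dressed gas, which reduces to the anyon-Hubbard model for small $\theta$ [10].

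Here we remove the low-density restriction of Ref. [5] while keeping its Hamiltonian, in which a homogeneous force is the only time-dependent control. We first identify an obstruction that affects all spatially uniform drives at low order. We then show that higher-order processes overcome it, and we bound the error of the resulting many-body dynamics. The results are analytical and concern the single-band model. Complete proofs are given in the Supplemental Material.

We set $\hbar=1$ and consider $N$ atoms on an open chain of $M$ sites. A generalized Jordan-Wigner transformation brings the anyon-Hubbard model to the form [3]

$$
H=-J\sum_j\big(\hat b_j^\dagger\hat b_{j-1}e^{i\theta\hat n_j}+\text{h.c.}\big)+UW,\qquad W=\tfrac12\sum_j\hat n_j(\hat n_j-1).\tag{1}
$$

Let $E_{ab}$ be the sum over all bonds of the operator that changes the two occupations from $(a,b)$ to $(a-1,b+1)$ with unit amplitude. Let $\mathcal H_K$ be the space with at most $K$ atoms per site. Our target is

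$$
H_{\rm eff}=-J\sum_{a=1}^{K}\sum_{b=0}^{K-1}\sqrt{a(b+1)}\,\big(f_{ab}E_{ab}+\text{h.c.}\big)+UW\tag{2}
$$

on $\mathcal H_K$, with arbitrary complex numbers $f_{ab}$. For $f_{ab}=e^{i\theta b}$ this is the model (1) with occupation cutoff $K$. The cutoff can be as large as desired, and it has no effect if $K\ge N$.

The physical system is the tilted, shaken chain of Ref. [5],

$$
H(t)=-J'\sum_j\big(\hat b_j^\dagger\hat b_{j-1}+\text{h.c.}\big)+U'W+[\Delta+F(t)]X,\qquad X=\sum_j j\hat n_j,\tag{3}
$$

on which no occupation cutoff is imposed. We use the resonance conditions

$$
U'=\omega+U,\qquad\Delta=r\omega,\qquad T=2\pi q/\omega,\tag{4}
$$

with integers $r,q$ and driving period $T$. The small parameter is $\lambda=J'/\omega$.

The hop $E_{ab}$ changes $W$ by $k=b-a+1$. We therefore split the bare tunneling into the components

$$
S_k=\sum_{b-a+1=k}\sqrt{a(b+1)}\,E_{ab}.
$$

In the interaction picture with respect to the on-site terms, with $\dot\chi=F$, the Hamiltonian is

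$$
H_I(t)=-J'\sum_k\big(e^{i[\Delta t+\chi(t)+kU't]}S_k+\text{h.c.}\big).\tag{5}
$$

The $l$th-order tunneling term of its high-frequency expansion is a Lie polynomial of degree $l$, that is, a combination of nested commutators of $l$ operators $S_k,S_k^\dagger$. This remains true if the lattice depth or the interaction is also modulated uniformly.

At first order, $f_{ab}$ can depend only on $b-a$, so that $f_{21}=f_{10}$. The mismatch with Eq. (1) cannot be gauged away. The three-atom loop $111\to021\to012\to102\to111$ encloses the phase $\arg(f_{21}/f_{10})$, which is $\theta$ for anyons. The obstruction persists well beyond first order.

**Theorem 1.** *Let $K\ge2$ and $f_{21}\ne f_{10}$. A Lie polynomial in the $S_k,S_k^\dagger$ that reproduces the bulk tunneling matrix elements of Eq. (2) within $\mathcal H_K$ has degree at least $2K-1$. If the bare tunneling is itself restricted to $\mathcal H_K$, no such polynomial exists.*

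The proof uses traces with the translation operator, a tool introduced for spin chains in Ref. [11]. Since real bosons can exceed any occupation virtually, the theorem leaves a way out.

**Theorem 2.** *For every $K\geq 2$ there is an $L$ with the following property. For every choice of the $f_{ab}$ there is a Hermitian Lie polynomial $Q$ of degree at most $L$, independent of $M$ and $N$, which leaves $\mathcal H_K$ invariant and satisfies*

$$
JQ+UW=H_{\rm eff}+H_{\rm edge}\quad\text{on }\mathcal H_K.
$$

*Here $H_{\rm edge}$ is of order $J$, acts within $2L$ sites of the ends of the chain, and vanishes when these sites are empty.*

The idea is to pile up atoms virtually on one site. This overfilled site marks a position in an otherwise translation-invariant problem, so that commutators can act conditionally on its surroundings. Markers are familiar from globally controlled quantum computers [12], and auxiliary degrees of freedom are known to lift restrictions on symmetric dynamics [13]. Here the marker is created and removed by the drive itself. Earlier universality results for globally controlled bosons use a superlattice to address even and odd bonds separately, and they concern a fixed finite system [14].

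It remains to produce $Q$ with the single phase $\chi(t)$. This gives our main result.

**Theorem 3.** *Fix $K$, the $f_{ab}$, and integers $s,w\ge1$. There are integers $r,q$ and constants $c,C>0$ such that the following holds for all $0<\lambda\le1$ and $|U|\le\omega/8$, with*

$$
J=c\lambda^L\omega .
$$

*There is a smooth $T$-periodic force $F(t)$ of zero mean, independent of $M$ and $N$, for which*

$$
\big|\langle O\rangle_{H(t)}-\langle O\rangle_{H_{\rm eff}+H_{\rm edge}}\big|\le C\lambda^s\tag{6}
$$

*at all multiples $t$ of $T$ with $Jt\le\lambda^{-s}$. This holds for every $M$, every initial state supported in $\mathcal H_K$, and every observable with $\|O\|\le1$ on $w$ consecutive sites.*

The constants do not depend on the system size or the filling, and the order $L$ does not depend on the accuracy $s$. Far from the ends, $H_{\rm edge}$ drops out by the Lieb-Robinson bound [15].

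Chains with exact hard walls, as needed for the Friedel oscillations discussed in Ref. [5], are covered too. Apply the theorem with cutoff $K+1$, and set $f_{ab}=0$ for hops involving the occupation $K+1$. Two sites loaded with $K+1$ atoms then act as inert walls. If the lattice outside them is empty and sufficiently long, $H_{\rm edge}$ vanishes.

The price is speed. Our construction gives a large $L$, which we have not optimized, and it obtains the waveform from a fixed-point argument. It does not provide parameters for present experiments. Theorem 1 shows that a high order is unavoidable for uniform drives, but the minimal order remains open.

In summary, a homogeneous force acting on a tilted Bose-Hubbard chain can realize the many-body anyon-Hubbard model at any filling, with errors controlled uniformly in the system size. This is impossible at low order, and it relies on virtual occupations beyond those of the simulated model.

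## Supplemental Material

A *word* $u$ is a finite string of occupation numbers, its *letters*, on a window of consecutive sites. Its *total* is the sum of its letters. We write $[u'\leftarrow u]$ for the sum of $|u'\rangle\langle u|$ over all positions of the window, and $P_{ab}=[(a,b)\leftarrow(a,b)]$. Reflection maps $S_k$ to $S_{-k}^\dagger$, so every construction below has a mirror image. On the infinite chain we use states with finitely many atoms.

### Obstruction at Low Order

We prove Theorem 1. Place a polynomial $Q$ of degree $L$ on a ring of $M\gg L$ sites, and let $\tau$ be the translation by one site to the right. It commutes with all $S_k$. In each sector of fixed $N$, commutators therefore drop out of ${\rm Tr}(\tau^{-1}Q)$, and only the linear part of $Q$ contributes.

Suppose that at most $L$ hops turn a configuration $n$ into $\tau n$, with $d_j$ net hops from $j$ to $j+1$. Number conservation gives $d_j=n_j-\nu$ with an integer constant $\nu$. Since $|\sum_jd_j|\le L$, we have $\nu=0$ for $N=1$ and $\nu=1$ for $N=M+1$. In the latter sector, a configuration with some $n_j>K$ requires

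$$
\sum_j|d_j|\ge K+(K-1)
$$

hops. For $L\le2K-2$, both traces thus receive contributions only from $\mathcal H_K$ and can be evaluated with Eq. (2).

In these two sectors, a single hop translates only the configurations $\cdots010\cdots$ and $\cdots121\cdots$. Omitting the factor $-J$, Eq. (2) gives the traces $Mf_{10}$ and $2Mf_{21}$. The linear part of $Q$ gives $M\beta$ and $2M\beta$, where $\beta$ is the coefficient of $S_0$. Hence $f_{21}=f_{10}$.

If the bare tunneling is restricted to $\mathcal H_K$, the same comparison works for every $L$. ∎

### Restriction of the Site Occupation

Let $\mathfrak g$ be the complex Lie algebra generated by the $S_k,S_k^\dagger$. An operator on $\mathcal H_K$ is called *available* if it is the restriction of an element of $\mathfrak g$ that, together with its adjoint, leaves $\mathcal H_K$ invariant. The Lie polynomial must be the same for all open and infinite chains. Available operators form a Lie algebra that is closed under adjoints.

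**Lemma 1.** *For $K\ge2$, the projections of the $S_k$ onto $\mathcal H_K$ and the operators $P_{xK}$, $1\le x<K$, are available.*

*Proof.* For $k\ge1$, a hop of $S_k^\dagger$ ends in $(a,b)$ with $1\le a\le b$. We call such a hop *downhill*. It never empties its source, and it leaves the target no fuller than the source.

For $1\le x\le y$ define

$$
Y_{xy}\propto[S_{x+y-1},[S_{x+y-3},\dots[S_{y-x+3},S_{y-x+1}]\dots]],
$$

with $x$ factors, so that $Y_{1y}\propto S_y$. With a suitable normalization,

$$
Y_{xy}=[(0,x+y)\leftarrow(x,y)],\qquad Y_{xy}^\dagger=0\qquad\text{on }\mathcal H_y.\tag{7}
$$

Indeed, the factor $S_{x+y-1}$ leaves at least $x+y$ atoms on its target. Starting from $\mathcal H_y$, this requires all $x$ hops to enter one site that initially held $y$ atoms, with that factor acting last and emptying the source. The initial pair is then $(x,y)$, and the order of the factors is fixed. In $Y_{xy}^\dagger$ all hops are downhill, so the source with at least $x+y$ atoms needed by $S^\dagger_{x+y-1}$ never appears.

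Let $\mathcal D$ be the set of configurations with exactly one site above $K$, whose occupation $y'$ (the height) and left neighbor $x'$ satisfy $x'\ge1$ and $x'+y'\le2K$. Take $y\ge K$ and $x+y\le2K$. Apply $Y_{xy}^\dagger$ to a configuration containing $(0,x+y)$, with all other letters at most $K$. The result is

$$
\text{the configuration with }(x,y)\text{ in its place}\;+\;\text{elements of }\mathcal D\text{ of height}>y.\tag{8}
$$

To see this, note that downhill hops never feed the high site. Its left neighbor gains at most $x\le K$ atoms, and all other letters remain at most $K$. The factor $S_{x+y-1}^\dagger$ must act on the high site, after which its neighbor stays occupied. If all $x$ hops leave the high site we obtain the first term. Otherwise the height exceeds $y$.

Now set $\Phi_{2K}=1$ and, for $y=2K-1,\dots,K+1$,

$$
\Phi_y=\Phi_{y+1}(1-Z_y)\Phi_{y+1},\qquad Z_y=\sum_{x=1}^{2K-y}\big(Y_{xy}^\dagger Y_{xy}+Y_{xy}Y_{xy}^\dagger\big).
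$$

By Eqs. (7) and (8), $Z_y$ annihilates $\mathcal H_{y-1}$. It maps each element of $\mathcal D$ of height $y$ to itself plus higher elements of $\mathcal D$. By descending induction, $\Phi_y$ annihilates the elements of $\mathcal D$ of height at least $y$ and fixes $\mathcal H_{y-1}$. Thus $\Phi=\Phi_{K+1}$ annihilates $\mathcal D$ and fixes $\mathcal H_K$.

Replace every $Y$ and $Y^\dagger$ in the polynomial $\Phi$ by the commutator with it. This defines a linear map $\varphi:\mathfrak g\to\mathfrak g$, which commutes with adjoints because $Z_y$ contains both orderings. All these $Y,Y^\dagger$ annihilate $\mathcal H_K$, so $\varphi(A)=\Phi A$ on $\mathcal H_K$. Consequently, if $A$ and $A^\dagger$ map $\mathcal H_K$ into $\mathcal H_K\oplus{\rm span}\,\mathcal D$, the projection of $A$ onto $\mathcal H_K$ is available.

This applies to $S_k$ with $1\le k<K$, whose only exit from $\mathcal H_K$ creates the pair $(K-k,K+1)$. Negative $k$ follow by reflection, $S_0$ preserves $\mathcal H_K$, and the projections with $|k|\ge K$ vanish. By Eqs. (7) and (8) it also applies to $[Y_{xK}^\dagger,Y_{xK}]$, whose projection is $P_{xK}$. ∎

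### Processes That Change the Interaction Energy

**Lemma 2.** *Every $E_{ab}$ with $a\le K$, $b<K$, and $b-a+1\ne0$ is available on $\mathcal H_K$.*

*Proof.* By reflection it suffices to treat $k=b-a+1\ge1$. We descend in $y=K,\dots,2$. Assume that all such hops with $b\ge y$ are available. We must obtain those with $b=y-1$.

For $a<b$, the terms of $E_{ab}$ and $E_{ab}^\dagger$ on adjacent bonds have vanishing products. Hence $[E_{ab}^\dagger,E_{ab}]=P_{ab}-P_{a-1,b+1}$. Summing these identities, and using Lemma 1 if the right letter reaches $K$, shows that

$$
D_x=P_{xy}-P_{0,x+y}\qquad(1\le x<y)
$$

is available.

Subtract the known hops from the projected $S_k$ and call the remainder $S$. It contains the hops with $1\le a\le b\le y-1$. For $k=y-1$ only the desired hop is left. For $k\le y-2$, put $D=\sum_{x=1}^{y-k-1}D_x$.

The desired hop $(y-k,y-1)\to(y-k-1,y)$ raises $D$ by exactly one. Any other hop of $S$ changes $D$ only if $b=y-k-1$ and the next site holds $y$ atoms, and then it lowers $D$ by one. Therefore

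$$
\tfrac12\big([D,[D,S]]+[D,S]\big)
$$

is a nonzero multiple of the desired hop. ∎

### Processes That Conserve the Interaction Energy

It remains to separate the terms of $S_0=\sum_y yE_{y,y-1}$. Let $\mathfrak h$ be the Lie algebra generated by $S_0$, all $E_{ab}$ with $b-a+1\neq0$, and their adjoints, on the infinite chain without cutoff. Each generator changes $X$, and the number of sites with any given occupation, by fixed amounts. These amounts grade $\mathfrak h$.

**Lemma 3.** *For $2\le y\le K$, some element of $\mathfrak h$ only permutes the site occupations, raises $X$ by one, and equals $E_{y,y-1}$ on $\mathcal H_K$.*

*Proof.* Fix $m\ge2$ and call a site with more than $m$ atoms a *peak*. Let $\mathcal P$ be the space with exactly one peak. Let $\mathfrak h_0$ and $\mathfrak h_1$ be the components of $\mathfrak h$ that change the number of peaks by $0$ and $1$.

Let $\mathcal B$ be the space of maps $\mathcal H_m\to\mathcal P$ obtained by restricting $\mathfrak h_1$. Adjoints of elements of $\mathfrak h_1$ annihilate $\mathcal H_m$. For $A,B\in\mathcal B$, the product $A^\dagger B$ is therefore the restriction to $\mathcal H_m$ of a commutator in $\mathfrak h$.

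Let $\mathcal A$ be the unital associative algebra of operators on $\mathcal P$ generated by the elements of $\mathfrak h_0$ that vanish on $\mathcal H_m$. It is closed under adjoints and under commutators with $\mathfrak h_0$. Also $\mathcal A\mathcal B\subset\mathcal B$, since $[A,B]=AB$ on $\mathcal H_m$ for each generator $A$.

*Step 1: absorbing atoms into the peak.* For $n>m$, $1\le x\le m$, and $d\ge1$, we claim that $\mathcal A$ contains

$$
\alpha_{dxn}=[(x-1,0^{d-1},n+1)\leftarrow(x,0^{d-1},n)],
$$

where $0^{d-1}$ is a string of zeros. For $d=1$ this is $E_{xn}$. Put $h_1=S_0$, $h_x=E_{x0}$ for $x\ge2$, and $\alpha=\alpha_{d1n}$. The operator

$$
[\alpha,h_x](1-\alpha^\dagger\alpha)=\alpha h_x(1-\alpha^\dagger\alpha)
$$

lies in $\mathcal A$. It selects the hops of $h_x$ that create the pattern $(1,0^{d-1},n)$. The only such hop is $(x,0)\to(x-1,1)$ onto the first site of the pattern, since moving the peak with $S_0$ would leave at least $m\ge2$ atoms on its left. The operator therefore equals $\alpha_{d+1,x,n}$.

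These operators and their mirror images can gather all atoms of a window on the peak, starting with the nearest, and their adjoints can redistribute them. After gathering, $\alpha_{dxn}^\dagger\alpha_{dxn}$ tests whether the next site outside the window holds $x$ atoms. The complement of these tests detects an empty site.

*Step 2: two rules.* Label sites so that the peak is created at $0$. Let $v$ be a word with letters at most $m$ and total greater than $m$, or a linear combination of such words with a common window and total. Call $v$ *good* if $[p\leftarrow v]\in\mathcal B$ for some word $p$ with its only peak at $0$. Step 1 gives the first rule.

**(a)** Goodness does not depend on the choice of $p$. Moreover, $v$ is good if and only if all its extensions by one letter on a given side are good.

Windows can thus be taken as large as needed, and we let them contain $0$ and $\pm1$. Let $h$ be $S_0$, a generator $E_{ab}$ involving only letters at most $m$, or the adjoint of one of these.

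**(b)** If $u$ is good and $\tilde u$ extends it by one letter at each end, then $\sum_{u'}\langle\tilde u|h|u'\rangle\,u'$ is good. Here $h$ acts within the window of $\tilde u$, and we call the $u'$ that occur the *predecessors* of $\tilde u$.

To prove (b), take $B=[p\leftarrow u]$ with all atoms of $p$ on the peak. Bonds disjoint from the window cancel in $[B,h]\in\mathcal B$. The remaining terms of $hB$ move an outside atom onto an empty edge site, so they lie in $\mathcal B$ by (a). The remaining terms of $Bh$ then lie in $\mathcal B$ as well. Testing the two outer letters of the output selects the stated combination.

We use the rules as follows. If a hop of $h$ takes $u$ to a good word $u^+$, and all other predecessors of the extensions of $u^+$ are good, then $u$ is good.

*Step 3: words with $u_0\ge2$ are good.* All words considered have total greater than $m$. Let $d$ be the distance from $0$ to the nearest other occupied site. By reflection, take this site on the left, with $x$ atoms. We descend in $y=u_0$ and, for fixed $y$, ascend in $d$.

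- For $y=m$ and $d=1$, the word is good because $E_{xm}\in\mathfrak h_1$. This is the base case.
- For $y<m$ and $d=1$, move an atom from $-1$ to $0$. The result and all its other predecessors have at least $y+1$ atoms at $0$, so they are good. This argument also covers $y=1$.
- For $y\ge2$ and $d\ge2$, use $h_x$ to move an atom from $-d$ to $-d+1$. The result has smaller $d$. So do its other predecessors, with $u_0$ unchanged, unless a hop on the bond $(-1,0)$ can be undone. This would require $h_x$ to produce the pair $(0,y)$ or $(1,y)$, which happens only for $x=1$, $y=2$, $d=2$.

We treat this exceptional case after the other words with $d=2$. On the sites $-3,\dots,1$ it reads $u=(z,1,0,2,0)$.

If $z\ge2$, use the hop $(z,1)\to(z-1,2)$ instead. The result, $(z-1,2,0,2,0)$, is not exceptional. The hop cannot produce the pair $(0,2)$, so all other predecessors retain $(2,0,2)$ on the sites $-2,-1,0$ and are good.

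If $z\le1$, rule (b) with $h=S_0$ shows that $u+2u''$ is good, where $u''=(z,0,2,1,0)$. The diagonal operator

$$
Z=[E_{30},E_{30}^\dagger]=P_{21}-P_{30}\in\mathfrak h_0
$$

is larger by one on $u''$ than on $u$. Enlarge the window and choose an output $p$ with the same end letters as $u$. Commuting $[p\leftarrow u+2u'']$ with $Z$ then gives a good combination in which the two terms are multiplied by different numbers. Hence $u$ is good.

We have shown that $u$ is good if $u_0\ge2$, or if $u_0=1$ and a neighboring site is occupied.

*Step 4: for $m\ge3$, every word containing the letter $m$ is good.* Suppose $u_{-1}=m$ and a neighbor of the site $-1$ is occupied. If $u_0\ge1$, Step 3 applies. Otherwise move an atom from $-1$ to $0$. The result and its other predecessors have an occupied site $0$ and at least $m-2\ge1$ atoms at $-1$, so they are good.

The base case of Step 3 therefore also holds with the site $-1$ in place of $0$, and likewise with $+1$. The rest of Step 3 uses only rules (a), (b) and the commutator with $Z$, all of which remain valid for hops anywhere in the window. We can thus repeat the argument centered at $\pm1$, then at $\pm2$, and so on.

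*Step 5: conclusion.* For $m\ge3$, let $u,u'$ be words that contain $m$ and have the same window and the same total, greater than $m$. With a common output $p$, take $A=[p\leftarrow u']$ and $B=[p\leftarrow u]$. The unique peak forces the two windows to coincide, so $A^\dagger B=[u'\leftarrow u]$. This operator is therefore realized on $\mathcal H_m$ by an element of $\mathfrak h$.

For $m=2$, Step 3 provides $B=[(0,3)\leftarrow(2,1)]$. With $A=E_{12}$ we obtain $A^\dagger B=E_{21}$ on $\mathcal H_2$.

Now ascend in $m$. On $\mathcal H_{y-1}$ the zero element agrees with $E_{y,y-1}$, and for $y=2$ we have just obtained agreement on $\mathcal H_2$. Suppose that, for some $m\ge3$, an element with the required grading agrees with $E_{y,y-1}$ on $\mathcal H_{m-1}$.

The difference has finite range and no diagonal part. On $\mathcal H_m$, expand it into terms $[u'\leftarrow u]$, using windows of a fixed large radius around the leftmost changed site. The coefficients are then matrix elements, so every contributing $u$ contains $m$. So does $u'$, which is a permutation of $u$. The total exceeds $m$, since displacing a lone letter $m$ cannot change $X$ by one.

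Every term can therefore be corrected on $\mathcal H_m$. We keep only the component of the correction with the required grading and continue up to $m=K$. ∎

*Proof of Theorem 2.* Lemma 3 gives $E_{y,y-1}$ for $2\le y\le K$. Subtracting these from $S_0$ gives $E_{10}$. The polynomials involved contain finitely many generators of $\mathfrak h$. Choose $K'\ge K$ above all their letters, and replace each generator $E_{ab}$ by its polynomial from Lemma 2 with cutoff $K'$. Use the same lemma for the remaining hops of Eq. (2).

The resulting polynomials and their adjoints preserve $\mathcal H_K$ on open chains too, because those from Lemma 3 only permute occupations. Keep their components that raise $X$ by one, form the linear combination in Eq. (2), and add the adjoint. This defines $Q$, whose degree is bounded by some $L$ depending only on $K$.

Nested commutators involve connected clusters of at most $L$ bonds. The matrix elements on an open chain therefore differ from those on the infinite chain only near the ends, and this difference defines $H_{\rm edge}$. Each of its terms moves an atom, so it vanishes if the end regions are empty. ∎

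### Construction of the Driving Force

Fix an integer $p\ge L$ and put $\kappa=K+p$. Treat the $S_k,S_k^\dagger$ with $|k|\le\kappa$ as free symbols. Other indices cannot occur within $p$ hops of $\mathcal H_K$, and we drop them from $Q$.

Let $\mathfrak n$ be the real Lie algebra of anti-Hermitian Lie polynomials in these symbols, modulo degrees above $p$. Let $G=\exp\mathfrak n$, and let $\delta_\mu$ multiply each symbol by $\mu$. An element of $G$ specifies a Magnus expansion through order $p$. Denote by $\gamma[\chi]\in G$ the propagator of Eq. (5) over one period with $J'$ replaced by $\omega$. The physical expansion is then $\delta_\lambda\gamma[\chi]$.

The following lemma adapts the method of rapidly oscillating controls [16] to a pure phase modulation. For a general treatment of Floquet simulation in terms of Lie polynomials, see Ref. [17].

**Lemma 4.** *Let $r=4\kappa$. There are an integer $q$ and a neighborhood of the identity in $G$ such that, for all $|U|\le\omega/8$, every element of this neighborhood equals $\gamma[\chi]$ for a smooth $\chi$ vanishing near $0$ and $T$.*

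*Proof.* First consider freely adjustable complex controls $c_k(\sigma)$, $0\le\sigma\le1$, with

$$
\partial_\sigma\gamma=i\sum_k\big(c_kS_k+\text{h.c.}\big)\gamma.\tag{9}
$$

The degree-one elements generate $\mathfrak n$, so finite products of their exponentials cover $G$ (the Chow-Rashevskii theorem). By Sard's theorem, one such product is a submersion at some value of its parameters. Append the inverse of the product at that value, and implement each factor by a smooth pulse. The implicit function theorem gives smooth controls $c_k(\sigma;\xi)$ that vanish near $\sigma=0,1$ and have endpoint $e^\xi$, for all $\xi$ in a ball $|\xi|\le\rho$ of $\mathfrak n$.

Choose $\epsilon>0$ with $\epsilon\sum_k|c_k|\le\frac12$, and define

$$
g(t)=\epsilon\sum_kc_k(t/T;\xi)\,e^{-ikU't},\qquad\chi(t)=2\arg\big[1+g(t)e^{-i\Delta t}\big].\tag{10}
$$

With $\zeta=e^{i\Delta t}$, this gives

$$
e^{i(\Delta t+\chi)}=\frac{\zeta+g}{1+\bar g\zeta}=g+(1-|g|^2)\sum_{n\ge1}(-\bar g)^{n-1}\zeta^n.
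$$

Multiply by $e^{ikU't}$. The first term yields $\epsilon c_k$ plus terms whose carrier frequencies have modulus at least $U'\ge7\omega/8$. The $n$th term of the series has carrier frequencies of at least

$$
n\Delta-(n+2)\kappa U'\ge5\omega/8.
$$

The series and its derivative with respect to the slow time converge geometrically. Integration by parts therefore gives

$$
\int_0^t\big[e^{i(\Delta t'+\chi+kU't')}-\epsilon c_k(t'/T;\xi)\big]dt'=O(1/\omega),
$$

uniformly in $t\le T$, $q$, $\xi$, and $U$.

After rescaling time by $T$ and applying $\delta_{1/(\epsilon\omega T)}$, the evolution has the form (9). Its controls are bounded by $1/\epsilon$, and their primitives converge uniformly to those of the $c_k$ as $q\to\infty$. All iterated integrals converge as well.

For a fixed large $q$, the continuous map $\xi\mapsto\log\delta_{1/(\epsilon\omega T)}\gamma[\chi]$ thus differs from the identity by at most $\rho/2$. By Brouwer's fixed-point theorem, its image contains the ball of radius $\rho/2$. ∎

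Let $Q(t)=e^{iUtW}Qe^{-iUtW}$. This is the Lie polynomial obtained from $Q$ by $S_k\to e^{ikUt}S_k$. For $J=c\lambda^L\omega$, the coefficients of $J\delta_{1/\lambda}Q(t)$ are $O(c\omega)$. For a sufficiently small $c\le1$, Lemma 4 therefore provides a phase with

$$
\gamma[\chi]={\rm Texp}\Big(-iJ\int_0^T\delta_{1/\lambda}Q(t)\,dt\Big)\quad\text{in }G,\tag{11}
$$

where Texp is the time-ordered exponential. We take $F=\dot\chi$, continued periodically. It is smooth and has zero mean.

By Eq. (4), returning from the interaction picture after one period contributes only the factor $e^{-iUTW}$. The one-period propagator $\mathcal U$ of Eq. (3) thus agrees with $e^{-iT(JQ+UW)}$ through order $p$ in the tunneling.

### Error Estimates

Constants $C$ below are independent of $M$, $N$, $\lambda$, and $U$.

*One period.* We show that, for normalized $\psi\in\mathcal H_K$,

$$
\big\|\big(\mathcal U-e^{-iT(JQ+UW)}\big)\psi\big\|\le CM\lambda^{p+1}.\tag{12}
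$$

First project all hops onto $\mathcal H_{K+p}$, which makes the bond terms bounded. This does not alter $Q$ on $\mathcal H_K$, because $p\ge L$.

Let $\Pi_j$ project onto $n_j=K+p$. Expand its Heisenberg evolution under the projected $H_I$ into nested commutators. Terms with fewer than $2p$ hops have zero expectation value in $\psi$. The remainder contains $2p$ nested commutators of local terms and is bounded by $C\lambda^{2p}$. Hence $\|\Pi_j\psi(t)\|\le C\lambda^p$ during one period. By Duhamel's formula, the projection costs at most $CM\lambda^{p+1}$.

On $\mathcal H_{K+p}$, let $V_1(\mu)$ and $V_2(\mu)$ be the two exact evolutions underlying Eq. (11), with every hop multiplied by $\mu$. The physical value is $\mu=\lambda$. With $\Gamma_i=(\partial_\mu V_i)V_i^\dagger$,

$$
\|V_1(\lambda)-V_2(\lambda)\|\le\int_0^\lambda\|\Gamma_1-\Gamma_2\|\,d\mu.
$$

Each $\Gamma_i$ is a time integral of $O(M)$ local terms, conjugated by an evolution whose local generators are $O(\mu)$. Expanding into nested commutators gives a Taylor polynomial of degree less than $p$ and a remainder $O(M\mu^p)$. The two polynomials coincide by Eq. (11). This proves Eq. (12).

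Since $JQ+UW$ preserves $\mathcal H_K$, the errors of successive periods add at most linearly.

*Independence of the system size.* We combine a bound on local occupations with the Lieb-Robinson bound, following the strategy of Refs. [18]. Put

$$
\Lambda=\lambda^{-L-s}/c,
$$

so that $J't\le\omega t\le\Lambda$ at the times considered, and $\Lambda^{-1}\le\lambda^s$.

For a site $i$, let $R=1+\sum_je^{-|j-i|/\Lambda}\hat n_j$. A hop across the bond $(j-1,j)$ has amplitude at most $J'(n_{j-1}+n_j)$. It changes $R^{16}$ by at most $C\Lambda^{-1}e^{-|j-i|/\Lambda}R^{15}$. Summing over bonds gives

$$
\partial_t\langle R^{16}\rangle\le C(J'/\Lambda)\langle R^{16}\rangle.
$$

Initially $R\le C\Lambda$. Hence $\langle\hat n_i^{16}\rangle\le C\Lambda^{16}$ throughout the evolution, on any open chain.

Consider the segment of the chain within distance $\lceil\Lambda^4\rceil$ of the support of $O$. On each of its bonds, switch off the tunneling whenever the pair occupation $n_{\rm pair}$ exceeds $\Lambda^2$. The moment bound gives

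$$
\big\|n_{\rm pair}\,\mathbb 1(n_{\rm pair}>\Lambda^2)\,\psi(t)\big\|\le C\Lambda^{-14}\Lambda^8.
$$

By Duhamel's formula, the modification changes the state by at most $C\Lambda\cdot\Lambda^4\cdot\Lambda^{-6}=C/\Lambda$.

The bond terms in the segment now have norm at most $J'\Lambda^2$. Remove the outermost bond wherever the segment adjoins the rest of the chain. By the Lieb-Robinson estimate [15], this changes $\langle O\rangle$ by at most $C(C\Lambda^3)^D/D!$, where $D=\Lambda^4+O(1)$ is the distance to that bond. This is $O(1/\Lambda)$.

The same two steps apply to the segment taken in isolation. The driven dynamics of the full chain and of the segment therefore give the same $\langle O\rangle$ up to $C/\Lambda$. So do the dynamics under $JQ+UW$, whose terms on $\mathcal H_K$ have finite range and norm $O(\omega)$.

Finally, the reduced initial state of the segment is supported in $\mathcal H_K$. Applying Eq. (12) to $O(\Lambda^4)$ sites and at most $\Lambda$ periods bounds the total error by

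$$
C\big(\Lambda^{-1}+\Lambda^5\lambda^{p+1}\big).
$$

The choice $p=6(L+s)$ gives Eq. (6) and proves Theorem 3. ∎
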